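\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\nn}{\mathsf n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}

\title{Note on symmetric BCJ numerators that factorize}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known all-multiplicity BCJ numerators that are symmetric and
amplitude-encoded have poles in physical channels, and on a cut they do not
reduce to lower-point numerators. We give a recursion that removes both defects
for every number of legs and in any dimension. The new numerators keep the three
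properties of Broedel and Carrasco, and they factorize graph by graph on single
and multiple cuts. Their denominators are sums of squares, which are positive at
real kinematics unless two overlapping channels vanish together. We prove that
some unphysical denominator is unavoidable for every $n\ge4$, and we give closed
formulas at $4$ and $5$ points.
\end{abstract}

\section{Introduction}

Bern, Carrasco and Johansson (BCJ) found that a gauge-theory tree amplitude can
be written as a sum over cubic graphs whose numerators obey the same relations
as the color factors \cite{BCJ}. Two copies of these numerators give a gravity
amplitude. The numerators are not unique, and it is natural to ask how much more
can be demanded of them.

Several constructions now cover all multiplicities. Local numerators are known
\cite{MSS,DuTeng,EdisonTeng}, recently also from cubic Lagrangians with full
crossing symmetry \cite{Mansfield}, but they are not gauge invariant. The
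numerators of \cite{CheungMangan,Hopf1} are gauge invariant and symmetric in all
legs but one, and they contain spurious poles. Factorization of individual
numerators has been established on the massive poles of heavy-mass effective
theory \cite{Hopf2}. A recursion for master numerators with distinguished legs
was proposed in \cite{Gomez}.

A different approach builds numerators out of the amplitudes themselves. In this
setting Broedel and Carrasco \cite{BC} asked for three properties.
\begin{enumerate}
\item \emph{Duality.} Antisymmetry and the Jacobi identities hold.
\item \emph{Amplitude encoding.} Each numerator is a linear combination of
partial amplitudes, with coefficients that depend only on Mandelstam invariants.
In particular it is gauge invariant.
\item \emph{Symmetry.} Relabeling the legs of a graph relabels its numerator.
\end{enumerate}
Fu, Du and Feng \cite{FDF} obtained all three for every $n$ by averaging the
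Kawai--Lewellen--Tye (KLT) formula \cite{KLT} over permutations. Naculich
\cite{Naculich} gave a parallel construction from the scattering equations.
These are the results closest to ours. Their numerators are not compatible with
unitarity graph by graph. At four points both give
$\nn_s=s(u-t)A(1,2,3,4)/(3u)$, which has poles at $t=0$ and $u=0$. At $s=0$ it
equals only $2/3$ of the product of three-point amplitudes.

In this paper we add a fourth property.
\begin{enumerate}
\item[4.] \emph{Factorization.} No numerator has a pole in a physical channel.
If an internal line of a graph $g$ goes on shell and splits it into $g_L$ and
$g_R$, then
\begin{equation}\label{fact}
\nn_g=\sum_{\text{states}}\nn_{g_L}\,\nn_{g_R},
\end{equation}
where the right side uses the same family of numerators.
\end{enumerate}
We construct numerators with all four properties for every $n$. To our knowledge
this has not been done before. The price is an unphysical denominator. We show
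that it cannot be avoided, and we choose it so that its real zeros have
codimension at least two.

We borrow three tools besides the permutation average of \cite{FDF,Naculich}.
Generalized inverses were applied to BCJ numerators in \cite{BI}. The matrices
$\Omega$ below are the braid matrices of Selberg integrals in a fibration basis
\cite{Terasoma,Mizera,Kaderli}; for their spectra see also \cite{Oshima}. Our
weights resemble the single-diagram weights of multichannel integration
\cite{MadEvent}. The new ingredients are a gauge adapted to an arbitrary cubic
graph and the recursion that joins these gauges.

Section \ref{sec:frame} states the result and the algorithm. Sections
\ref{sec:four} and \ref{sec:five} treat $4$ and $5$ points. The proofs are in
section \ref{sec:verify}, and section \ref{sec:concl} concludes. The appendix
derives the properties of the braid matrices that we use.

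\section{General framework}\label{sec:frame}

Write $[c]=\{1,\dots,c\}$ and $s_J=\sum_{i<j\in J}s_{ij}$, where the only
constraints are $\sum_{j\ne i}s_{ij}=0$. A \emph{channel} is a split $J|J^c$ of
$[n]$ with at least two legs on each side. Two channels \emph{overlap} if all
four intersections of their sides are nonempty. We identify a cubic graph $g$
with its $n-3$ internal edges, which form a maximal set of non-overlapping
channels. Put
\[
D_g=\prod_{J\in g}s_J,\qquad \Pi_g=\prod_{J\notin g}s_J .
\]

Let $\cC_n$ be the span of the color factors $C_g$ modulo antisymmetry and the
Jacobi identities. It has dimension $(n-2)!$ \cite{DDM}. A set of BCJ numerators
is an element $N$ of the dual space $\cN_n$, and its amplitude is
\begin{equation}
\cA=mN=\sum_g \frac{C_g\,N(C_g)}{D_g}.
\end{equation}
At generic kinematics $m$ has rank $(n-3)!$ \cite{CHY}. The numerators of
\cite{FDF} are $K_n\cA$, where the averaged KLT kernel $K_n$ is polynomial,
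commutes with relabelings and obeys $mK_nm=m$.

A \emph{gauge projector} is a matrix $P$ on $\cN_n$, rational in the $s_{ij}$,
such that $mP=m$ and $P$ annihilates $\ker m$ at generic kinematics. Any two
gauge projectors satisfy
\begin{equation}\label{proj}
P=PK_nm,\qquad PP'=P,
\end{equation}
because $1-K_nm$ and $1-P'$ take values in $\ker m$.

For a channel $I$, let $L$ and $R$ be the two subamplitudes at $s_I=0$. Gluing
color factors along the cut line is a map
$\beta_L\otimes\beta_R\mapsto\beta_L\circ\beta_R$. We call its transpose
$\Cut_I:\cN_n\to\cN_L\otimes\cN_R$.

Call a homogeneous polynomial \emph{admissible} if it is a sum of squares of
monomials in the $s_J$ and, for each cubic graph $g$, one of these monomials
contains no $s_J$ with $J\in g$. Such a polynomial is positive at every real
point where no two vanishing channels overlap, since those channels then belong
to one graph. Products of admissible polynomials are admissible. An admissible
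polynomial of $L$ or $R$ is also admissible at $n$ points, since the channels of
$L$ and $R$ are $n$-point channels.

\begin{theorem}\label{thm}
For all $n\ge3$ there are gauge projectors $P_n$, homogeneous of degree zero,
such that
\begin{enumerate}
\item[(i)] $P_n$ commutes with all relabelings of the $n$ legs;
\item[(ii)] $P_n$ is a polynomial matrix divided by an admissible polynomial;
\item[(iii)] $\Cut_IP_n=(P_L\otimes P_R)\Cut_I$ on $s_I=0$, for every channel $I$.
\end{enumerate}
Moreover, any solution with fewer than $n$ legs extends to $n$ legs.
\end{theorem}

\begin{corollary}\label{cor}
Suppose the tree amplitudes of a theory factorize and admit BCJ numerators
without poles. This holds for Yang--Mills and super-Yang--Mills theory
\cite{MSS,DuTeng,EdisonTeng}. Then
\begin{equation}\label{answer}
\nn=P_nK_n\cA
\end{equation}
has properties 1--4. It is finite wherever the denominator of $P_n$ is nonzero.
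\end{corollary}

We need one kinematic remark. Given four legs, let $\kappa$ be the point with
$s_{ij}=s_{kl}=1$, $s_{ik}=s_{jl}=-1$ and all other two-particle invariants
zero. Then $s_J(\kappa)$ is $1$ if $J$ splits these legs as $ij|kl$, is $-1$ for
$ik|jl$, and is zero otherwise. For $e\in g$, choose one leg in each of the four
branches at the ends of $e$, so that $e$ splits them as $ij|kl$. This gives a
point $\kappa_e$ with $s_{e'}(\kappa_e)=\delta_{ee'}$ for $e'\in g$. Hence, for
$T\subset g$,
\begin{equation}
\pi_T(s)=s-\sum_{e\in T}s_e\,\kappa_e
\end{equation}
projects onto the cut where all lines of $T$ are on shell. A channel $J\notin g$
overlaps some $e\in g$. Choose the legs so that $J$ gives $ij|kl$ and $e$ gives
$il|jk$. Then $s_J(\kappa)=1$, while all invariants of $g$ vanish at $\kappa$.
So no further invariant vanishes identically on a cut, and an admissible
polynomial is nonzero at a generic point of every cut.

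The construction of $P_n$ starts from $P_3=1$ and has four steps.

\paragraph{First step: coordinates.}
Begin with the vertex $\Tr([T^1,T^2]T^3)$. For $c=4,\dots,n$, attach leg $c$ to
an external leg $b_c<c$, that is, replace $T^{b_c}$ by $[T^{b_c},T^c]$. Call the
result $t(b_4,\dots,b_n)$. By color conservation its sum over any one index
vanishes. These elements span $\cC_n$, because an attachment to an internal line
is a sum of attachments to external legs. Counting dimensions shows that there
are no other relations.

Let $Y_c$ be the space of arrays in $b_{c+1},\dots,b_n$ with zero sum in each
index. Thus $Y_n=\mathbb C$ and $Y_3=\cN_n$. An element $r\in Y_{c-1}$ is a list
of vectors $r_1,\dots,r_{c-1}\in Y_c$ with zero sum. Write
$r_X=\sum_{b\in X}r_b$. For $X\subset[c]$ we define a matrix $\Omega_X$ on
$Y_c$. On $Y_n$ it is $s_X$, and on $Y_{c-1}$ it is given by
\begin{equation}\label{Omega}
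(\Omega_Xr)_b=
\begin{cases}
\Omega_Xr_b, & b\notin X,\\
\Omega_{X\cup c}\,r_b-\Omega_{bc}\,r_X, & b\in X.
\end{cases}
\end{equation}
By induction $\Omega_X=\sum_{i<j\in X}\Omega_{ij}$.

\paragraph{Second step: a gauge adapted to one graph.}
Fix $g$ and label its legs so that $C_g=\pm t(y_4,\dots,y_n)$. This can be done
by repeatedly removing one leg of a two-particle channel. Let $g_c$ be the tree
after step $c$. Each step creates one internal edge.

For each $c$, choose a path in $g_{c-1}$ from the vertex adjacent to leg $y_c$
to some other external leg. Let $X_1\supset\dots\supset X_k$ be the sets of legs
beyond its successive edges, so that $X_k$ is a single leg. For $r\in Y_{c-1}$
put $h_{k+1}=0$ and
\begin{equation}\label{h}
h_j=\Omega_{X_j\cup c}^{-1}\bigl(r_{X_j}+\Omega_{X_j}h_{j+1}\bigr),
\qquad (Q_cr)_b=r_b-\Omega_{bc}\,h_1 .
\end{equation}
Let $Q_c$ act on the indices $b_c,\dots,b_n$, with earlier indices as
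spectators, and define
\begin{equation}
P^0_g=Q_n\cdots Q_5Q_4 .
\end{equation}
The intermediate arrays need not have zero sum in the earlier indices, but the
final one does.

\begin{proposition}\label{prop}
$P^0_g$ is a gauge projector of degree zero, and $\Pi_gP^0_g$ is polynomial. For
every $e\in g$,
\begin{equation}\label{cut0}
\Cut_eP^0_g=(P^0_{g_L}\otimes P^0_{g_R})\Cut_e\qquad\text{on } s_e=0,
\end{equation}
where $g_L$ and $g_R$ carry the induced orderings and paths.
\end{proposition}

\paragraph{Third step: matching the lower-point projectors.}
The induced gauges in \eqref{cut0} remember which leg was cut, so they must be
corrected. Assume $P_k$ is known for $k<n$. Let $q$ be the product, over all
channels, of the denominators of $P_L$ and $P_R$. It is admissible.

For each $c$ and each vertex of $g_{c-1}$, select one of the two branches that
point away from $y_c$. Let $B_c$ be either $\{y_c\}$ or the set of legs of a
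selected branch. Working outward from $y_c$, one sees that the indicator vectors
of these $c-2$ sets span $\mathbb C^{c-1}/(1,\dots,1)$. The elements
\begin{equation}
t(B)=\sum_{b_4\in B_4}\cdots\sum_{b_n\in B_n}t(b_4,\dots,b_n)
\end{equation}
therefore form a basis of $\cC_n$. Let $E(B)$ be the set of edges $e\in g$ for
which $t(B)$ is a glued product $\beta_L\circ\beta_R$ along $e$. On the
hyperplane $s_e=0$, with $e\in E(B)$, define
\begin{equation}\label{u}
u_B(N;s)=q\,\bigl[(P_L\otimes P_R)\Cut_eN\bigr](\beta_L\otimes\beta_R).
\end{equation}
This is linear in $N$ and polynomial in $s$. We show in section
\ref{sec:interp} that the definitions agree where two hyperplanes meet. Now set
\begin{align}
(F_gN)\bigl(t(B)\bigr)&=\frac1q\sum_{\emptyset\ne T\subset E(B)}
(-1)^{|T|-1}\,u_B(N;\pi_Ts),\label{F}\\
P_g&=P^0_g+(1-P^0_g)\,F_g\,P^0_g .\label{Pg}
\end{align}

\paragraph{Fourth step: a weighted average.}
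Finally, define
\begin{equation}\label{Pn}
P_n=\operatorname{Sym}\ \frac{\sum_g\Pi_g^4\,P_g}{\sum_g\Pi_g^4},
\end{equation}
where Sym averages over the $n!$ relabelings. The weight of $g$ is proportional
to $D_g^{-4}$. On a cut, only the graphs that contain the cut lines survive.

\section{Four-point construction}\label{sec:four}

At $4$ and $5$ points the third step is unnecessary, and weights proportional to
$D_g^{-2}$ suffice. We therefore use
\begin{equation}
\chi_g=\frac{\Pi_g^2}{\sum_{g'}\Pi_{g'}^2}.
\end{equation}
By the last sentence of Theorem \ref{thm}, the resulting projectors can start
the recursion.

Let $s=s_{12}$, $t=s_{23}$ and $u=s_{13}$. Choose signs so that
$\nn_s+\nn_t+\nn_u=0$ and $A\equiv A(1,2,3,4)=\nn_s/s-\nn_t/t$. For the
$s$-channel graph, the two possible paths give the gauges $\nn_t=0$ and
$\nn_u=0$. In these gauges $\nn_s=stA/t$ and $\nn_s=-stA/u$ respectively.

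Average over the two paths of each graph, and then over graphs with weights
$\chi_g$. The gauge $\nn_t=0$ receives total weight
\[
\frac{\chi_s+\chi_u}{2}=\frac{2t^2(s^2+u^2)}{(s^2+t^2+u^2)^2},
\]
and the other two follow by permutation. Since $2(s^2-tu)=s^2+t^2+u^2$, the
result is
\begin{equation}\label{n4}
\nn_s=\frac{t-u}{s^2+t^2+u^2}\;st\,A(1,2,3,4).
\end{equation}
The product $stA$ has no poles. At $s=0$ the right side equals $sA$, the full
residue, as \eqref{fact} requires. Equal weights $1/3$ would instead give the
numerator of \cite{BC,FDF}. Formula \eqref{n4} is also the least-squares
solution, characterized by $s\nn_s+t\nn_t+u\nn_u=0$.

\section{The 5-point case}\label{sec:five}

Consider the graph with channels $\{i,a\}$ and $\{j,b\}$ and middle leg $k$.
Start from the vertex $(i,k,j)$, attach $a$ to $i$ and then $b$ to $j$, and let
both paths go directly to $k$. The image of $P^0_g$ consists of the arrays that
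vanish when either new leg is attached to $k$.

This is a KLT gauge. Of the half-ladders with ends $i$ and $k$, only
$(i,a,b,j,k)$ and $(i,b,a,j,k)$ have nonzero numerators. Indeed, both spaces
have dimension two, and none of the channels $\{a,k\}$, $\{b,k\}$, $\{a,b,k\}$
is planar in those two orderings. The nonzero numerators are
\cite{CHY,Naculich}
\begin{equation}
\nu(i,a,b,j,k)=-s_{ia}\bigl[(s_{ib}+s_{ab})A(i,a,b,k,j)+s_{ib}A(i,b,a,k,j)\bigr]
\end{equation}
and its image under $a\leftrightarrow b$.

Average over the four choices of $i$ and $j$ for each graph, and then over
graphs. If $\langle C_g|\alpha\rangle\in\{0,\pm1\}$ is the coefficient of
$\Tr(\alpha)$ in $C_g$, we obtain
\begin{equation}\label{n5}
\nn_g=\frac18\sum_{(i,a,b,j,k)\in S_5}
\bigl(\chi_{ia,jb}+\chi_{ib,ja}\bigr)\,
\langle C_g|i\,a\,b\,j\,k\rangle\;\nu(i,a,b,j,k).
\end{equation}
Here $\chi_{I,J}=(s_Is_J)^{-2}/\sum_{g'}D_{g'}^{-2}$. Replacing every $\chi$ by
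$1/15$ gives back the uniform KLT average.

Formula \eqref{n5} is manifestly symmetric. The double zeros of $\chi_g$ remove
the simple poles of $P^0_g$, so its projector has only the admissible
denominator $\sum_g\Pi_g^2$. On $s_{12}=0$ only the three graphs containing
$\{1,2\}$ survive, and their weights become the four-point weights. By
\eqref{cut0}, the four gauges of each such graph reduce to its two four-point
gauges, each taken twice. Hence \eqref{n5} factorizes into \eqref{n4} and a
three-point amplitude.

\section{Verifying the properties of the numerators}\label{sec:verify}

We work with quotients $V_c$ of the spaces $Y_c$. Put $V_n=Y_n$ and
\begin{equation}\label{V}
V_{c-1}=\Bigl\{r\in (V_c)^{c-1}:\ \sum_br_b=0\Bigr\}\Big/
\bigl\{(\Omega_{bc}v)_{b<c}:\ v\in V_c\bigr\}.
\end{equation}
We call $(\Omega_{bc}v)_{b<c}$ a \emph{gauge vector}. The following lemma,
proved in the appendix, shows in particular that \eqref{V} makes sense.

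\begin{lemma}\label{lem}
For $X,Z\subset[c]$ the following hold.
\begin{enumerate}
\item[(a)] $[\Omega_X,\Omega_Z]=0$ on $Y_c$ if $X$ and $Z$ are nested or disjoint.
\item[(b)] $\prod_{J}(\Omega_X-s_J)=0$ on $Y_c$, where $J$ runs over the subsets
of $[n]$ with $J\cap[c]=X$.
\item[(c)] The $\Omega_X$ descend to $V_c$. There
$\sum_{b\ne a}\Omega_{ab}=0$ for every $a\le c$, and consequently
$\Omega_X=\Omega_{[c]\setminus X}$.
\end{enumerate}
\end{lemma}

\subsection{The matrix $P^0_g$ is a gauge projector}

\paragraph{Poles.}
By Lemma \ref{lem}(b), $\Omega_{X_j\cup c}^{-1}$ is a polynomial in
$\Omega_{X_j\cup c}$ divided by $\prod s_J$, taken over
$J\cap[c]=X_j\cup c$. Such a $J$ contains $c$ and $X_j$. It omits $y_c$ and the
third branch at the first vertex of the path. So $J$ overlaps the edge created
at step $c$, and $J\notin g$.

The restriction of $J$ to $[c-1]$ is an internal or external edge of $g_{c-1}$.
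Thus $c$ is the first stage at which the restriction of this channel overlaps an
edge of the growing tree. The channel therefore determines $c$, and then $j$.
Each $s_J$ occurs in at most one inverse, so $\Pi_gP^0_g$ is polynomial. Since
$\Omega$ is linear in the invariants, $P^0_g$ has degree zero.

\paragraph{Kernel.}
For a gauge vector, $r_X=(\Omega_{X\cup c}-\Omega_X)v$. Equation \eqref{h} then
gives $h_k=\dots=h_1=v$. So $Q_c$ kills gauge vectors and changes any $r$ only
by a gauge vector. It defines a section $\sigma_c$ of the quotient \eqref{V}.

Applying $\sigma_4,\dots,\sigma_n$ in turn gives a section $V_3\to Y_3$. The
matrix $P^0_g$ is the quotient map $Y_3\to V_3$ followed by this section. In
particular its image lies in $Y_3$. Also $\dim V_{c-1}=(c-3)\dim V_c$, so
$\dim V_3=(n-3)!$.

\paragraph{The amplitude is unchanged.}
We use the Cachazo--He--Yuan formula for the biadjoint scalar
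\cite{CHY,DG}. At generic kinematics it states that
\begin{equation}\label{chy}
\sum_g\frac{C_g\otimes C_g}{D_g}=\pm\sum_z\frac{W(z)\otimes W(z)}{\det{}'\Phi(z)},
\qquad
W(z)=\sum_{\alpha\in S_n/\mathbb Z_n}
\frac{\Tr(\alpha)}{z_{\alpha_1\alpha_2}\cdots z_{\alpha_n\alpha_1}} .
\end{equation}
Here $z_{ab}=z_a-z_b$, the sum runs over the solutions of
$\sum_{b\ne a}s_{ab}/z_{ab}=0$, and $\det{}'\Phi$ is the reduced Jacobian.
Inserting the legs one at a time, with
$1/z_{ac}-1/z_{bc}=z_{ab}/(z_{ac}z_{cb})$, gives
\[
W(z)=\frac1{z_{12}z_{23}z_{31}}\sum_{b_4,\dots,b_n}
\frac{t(b_4,\dots,b_n)}{z_{b_44}\cdots z_{b_nn}} .
\]
Hence $N(W(z))$ is proportional to $\psi_3(N)$, where $\psi_n$ is the identity
and $\psi_{c-1}(r)=\sum_b\psi_c(r_b)/z_{bc}$.

Fix a solution $z$. We claim that $\psi_c$ descends to $V_c$ and that
\[
\mathcal E^{c}_a(v)\equiv\sum_{b\le c,\ b\ne a}
\frac{\psi_c(\Omega_{ab}v)}{z_{ab}}=0\qquad(a\le c).
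\]
For $c=n$ these are the scattering equations. Assume the claim at level $c$. The
case $a=c$ says that $\psi_{c-1}$ kills gauge vectors. For $a<c$, insert the
two-leg form \eqref{pair} of $\Omega_{ab}$ and use the same partial fraction
identity. This gives
\[
\mathcal E^{c-1}_a(r)=\sum_{b<c}\frac{\mathcal E^c_a(r_b)}{z_{bc}}
+\frac{\mathcal E^c_c(r_a)}{z_{ac}}=0 ,
\]
which completes the induction.

By \eqref{chy}, $m$ vanishes on the kernel of $Y_3\to V_3$. Thus $mP^0_g=m$.
That kernel and $\ker m$ both have codimension $(n-3)!$, so they coincide, and
$P^0_g$ is a gauge projector.

\subsection{Cutting an edge of $g$}\label{sec:cut}

Let $e$ be created at step $a$, and put $p=y_a$. Let $I$ be the side of $e$ that
contains $p$ and $a$.

The tree $g_L$ has legs $I\cup\{*\}$. It is grown from the vertex $(*,p,a)$ by
the steps $c\in I$ with $c>a$. The tree $g_R$ has legs $I^c\cup\{p\}$, where $p$
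now stands for the cut line. It is grown by the remaining steps other than $a$.
Each step keeps its path, which is stopped if it reaches the cut line. These are
the induced choices in Proposition \ref{prop}. We assume $s_e=0$ and $s_J\ne0$
for $J\notin g$.

By color conservation, attaching a leg to the cut line is the sum of attaching
it to all legs on the far side. So $\Cut_e$ acts index by index:
\begin{itemize}
\item at a step $c>a$ it adds up the components $r_b$ with $b$ on the far side
of $e$ from $c$, and keeps the others;
\item at step $a$ it keeps only $r_p$;
\item at a step $c<a$ it does nothing.
\end{itemize}
Let $\rho_c$ be the resulting map on the indices after $c$. Then
$\rho_3=\Cut_e$, and this map is surjective. Let $V^L_c$ and $V^R_c$ be the
quotients \eqref{V} built from the steps after $c$ on each side.

We claim that $\rho_c$ descends to a map $V_c\to V^L_c\otimes V^R_c$ with
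\begin{equation}\label{inter}
\rho_c\Omega_{ij}=\Omega^L_{ij}\rho_c\quad(i,j\in I),\qquad
\rho_c\Omega_{ij}=\Omega^R_{ij}\rho_c\quad(i,j\notin I).
\end{equation}
This is clear for $c=n$. Assume it at level $c$ and pass to level $c-1$.

\emph{Case $c>a$.} Let $S\in\{L,R\}$ be the side containing $c$, and let
$Z\subset[c-1]$ be the set of legs on the other side. For $b\notin Z$, the
component $\Omega_{bc}v$ of a gauge vector maps to $\Omega^S_{bc}\rho_cv$. The
merged component is fixed by the vanishing sum. So gauge vectors map to gauge
vectors. For $i,j\notin Z$, formula \eqref{pair} involves only $\Omega_{ij}$,
$\Omega_{ic}$ and $\Omega_{jc}$, all of which pass to $S$. For $i,j\in Z$,
equation \eqref{sum} shows that $\Omega_{ij}$ acts on each retained component as
it does at level $c$. This proves \eqref{inter} at level $c-1$.

\emph{Case $c=a$.} A gauge vector maps to $\Omega^L_{pa}\rho_av$. On the three
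legs $*,p,a$, Lemma \ref{lem}(c) forces every $\Omega^L$ to vanish, so this
image is zero. For $i,j\notin I$ we have $(\Omega_{ij}r)_p=\Omega_{ij}r_p$, and
no pair lies in $I\cap[a-1]$. So \eqref{inter} again follows.

\emph{Case $c<a$.} Here $I\cap[c]\subset\{p\}$. By Lemma \ref{lem}(c), every
$\Omega_{ij}$ at level $c$ passes to $\Omega^R_{ij}$. The recursions on the two
sides of $\rho$ are then identical.

It remains to compare the sections $\sigma_c$. For $c<a$ they agree by the last
case. For $c=a$ the correction in \eqref{h} is invisible on the cut, because
$\rho_a\Omega_{pa}=0$.

Let $c>a$. Suppose $X\subset[c]$ contains $Z$ or is disjoint from it. Then $X$
or its complement lies on side $S$. Equation \eqref{inter} and Lemma
\ref{lem}(c) give $\rho_c\Omega_X=\Omega^S_{\bar X}\rho_c$, where $\bar X$ is
$X$ with $Z$ merged into one leg.

This applies to $X_j$ and $X_j\cup c$ along the whole path, if the path does not
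cross $e$. If it does, it applies up to the index $l$ with $X_l=Z$. There
$\bar X_l$ is a single leg, so $\rho_c\Omega_{X_l}=0$. The recursion \eqref{h}
thus stops exactly where the shortened path stops. All inverses exist on both
sides, since they involve only channels outside $g$. Hence $\rho_ch_1$ is the
vector $h_1$ of side $S$, and $\rho$ intertwines the sections.

Composing the sections proves \eqref{cut0} and completes the proof of
Proposition \ref{prop}.

\subsection{The interpolation}\label{sec:interp}

The branches selected in the third step induce bases for $g_L$ and $g_R$. By the
description of $\Cut_e$ above, gluing maps the products of these bases
bijectively onto the $t(B)$ that satisfy the following condition:
\begin{quote}
$B_a=\{y_a\}$, and for each $c>a$ either $B_c=\{y_c\}$ or $B_c$ belongs to a
vertex on the same side of $e$ as $y_c$.
\end{quote}
So this condition is equivalent to $e\in E(B)$, and the $t(B)$ with $e\in E(B)$
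span the image of gluing along $e$.

Suppose $t(B)$ satisfies the condition for two edges $e$ and $e'$. After cutting
$e$, the factor that contains $e'$ satisfies the condition for $e'$ in its own
tree. Hence $t(B)=\beta_1\circ\beta_2\circ\beta_3$, with the three factors
belonging to the pieces of the double cut. Apply (iii) at lower multiplicity. On
$s_e=s_{e'}=0$ both definitions \eqref{u} become
\[
q\,\bigl[(P_{(1)}\otimes P_{(2)}\otimes P_{(3)})\Cut_{e,e'}N\bigr]
(\beta_1\otimes\beta_2\otimes\beta_3),
\]
where $P_{(i)}$ is the projector of the $i$th piece. They agree at generic
points of the double cut and, being polynomial, everywhere on it. So $u_B$ is
well defined, and $qF_g$ is polynomial.

Now let $e\in E(B)$ and $s_e=0$. Then $\pi_Ts=\pi_{T\cup e}s$. In \eqref{F} the
terms $T$ and $T\cup e$ cancel for every nonempty $T$ not containing $e$. Only
$T=\{e\}$ remains, and therefore
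\begin{equation}\label{cutF}
\Cut_eF_g=(P_L\otimes P_R)\Cut_e\qquad\text{on }s_e=0,\quad e\in g .
\end{equation}

\subsection{Proof of Theorem \ref{thm}}

Since $m(1-P^0_g)=0$ and $P^0_g$ kills $\ker m$, the matrix $P_g$ in \eqref{Pg}
is a gauge projector. It has degree zero, and $q\,\Pi_g^2P_g$ is polynomial.

For $e\in g$, write $P'=P^0_{g_L}\otimes P^0_{g_R}$ and $P''=P_L\otimes P_R$. By
\eqref{proj}, $P''P'=P''$ and $P'P''=P'$. On $s_e=0$, equations \eqref{cut0} and
\eqref{cutF} give
\[
\Cut_eP_g=\bigl[P'+(1-P')P''P'\bigr]\Cut_e=P''\Cut_e .
\]

The weights in \eqref{Pn} sum to one, so the weighted sum is a gauge projector.
Its denominator $q\sum_g\Pi_g^4$ is admissible. The term for $g$ retains an
overall factor $\Pi_g^2$. On $s_I=0$, the terms with $I\notin g$ therefore
vanish, and the remaining weights sum to one. This proves (ii) and (iii) before
symmetrization.

The lower-point projectors commute with relabelings. So every relabeling of the
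weighted sum also satisfies (ii) and (iii), and their average satisfies (i) as
well. We used nothing about the lower-point projectors beyond the properties
stated in the theorem. This also proves its last sentence. \qed

\subsection{Proof of Corollary \ref{cor}}

The numerators \eqref{answer} lie in $\cN_n$ and are linear in the partial
amplitudes. Both $P_n$ and $K_n$ commute with relabelings. This gives properties
1--3.

Let $N$ be a set of numerators without poles, so that $\cA=mN$. By \eqref{proj},
$\nn=P_nN$. Hence $m\nn=\cA$, and $\nn$ is finite wherever the denominator of
$P_n$ is nonzero.

Take a point where $s_I$ is the only vanishing invariant. The residue of $\cA$
there is the state sum of $\cA_L\circ\cA_R$. Gluing is injective, since its
transpose is surjective. Therefore
\[
(m_L\otimes m_R)\Cut_IN=\sum_{\text{states}}\cA_L\otimes\cA_R .
\]
Apply $P_LK_L\otimes P_RK_R$, and use \eqref{proj} and (iii). The result is
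\[
\Cut_I\nn=(P_L\otimes P_R)\Cut_IN=\sum_{\text{states}}\nn_L\otimes\nn_R ,
\]
which is \eqref{fact}. We did not need $N$ itself to factorize. By continuity
the identity holds at all limits of such points where the denominators are
nonzero. Iterating it gives factorization on multiple cuts. On a maximal cut,
$\nn_g$ is the state sum of a product of three-point amplitudes. \qed

\subsection{An unphysical denominator is necessary}

\begin{proposition}
For $n\ge4$, a gauge projector whose denominator is a product of invariants
$s_J$ has a pole in at least one channel.
\end{proposition}

\begin{proof}
Otherwise it is a polynomial matrix $P$. Let $w$ be any constant array in
$b_4,\dots,b_{n-1}$ with zero sums. The array $w(b_4,\dots,b_{n-1})\,s_{b_nn}$
maps to zero in $V_3$, so $P$ annihilates it. Taking the terms of lowest degree,
the constant matrix $P(0)$ annihilates it for all $s$.

The points $\kappa$ show that $(s_{1n},\dots,s_{n-1,n})$ ranges over all vectors
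with zero sum. These arrays therefore span $\cN_n$, and $P(0)=0$. But $m$ is
homogeneous, so $mP=m$ implies $mP(0)=m$. This is a contradiction.
\end{proof}

The numerators of the biadjoint scalar theory span $\cN_n$. So no
theory-independent rule whose coefficients have only physical denominators can
have property 4, at any $n\ge4$. This includes the rules of
\cite{FDF,Naculich}.

\section{Conclusion}\label{sec:concl}

We have shown that the three properties of Broedel and Carrasco are compatible
with factorization of each numerator, at every multiplicity. The rule
\eqref{answer} does not depend on the theory or on the dimension. Its
singularities lie on the zeros of a sum of squares, and at real kinematics they
require two overlapping channels to vanish together.

The result also applies to loop-level cuts. Take a generalized cut that is a
product of trees, and assign to each cubic graph the state sum of the numerators
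\eqref{answer} of its pieces. These cut numerators are gauge invariant and
symmetric. They obey the Jacobi identity on every uncut line, which is the form
of the duality used in \cite{BDN}. By \eqref{fact}, cutting more lines of a
graph gives the restriction of the same function, wherever the denominators are
nonzero. Different cuts thus agree graph by graph, at any loop order. This does
not give an integrand away from the cuts, because the denominators depend on the
loop momenta.

Two tree-level questions remain. For $n\ge6$ we have an explicit recursion
rather than a formula as short as \eqref{n5}. We also have not determined the
smallest possible denominator, or the smallest possible real singular set, for
$n\ge5$.

\appendix
\section{Properties of the braid matrices}

We prove Lemma \ref{lem} by descending induction on $c$. At $c=n$ all statements
are immediate, with (c) being momentum conservation. Assume them at level $c$,
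and let $r$ belong to level $c-1$.

Summing \eqref{Omega} over $b$ gives
\begin{equation}\label{sum}
(\Omega_Xr)_Z=\Omega_Xr_Z\qquad\text{if } Z\supset X\text{ or }Z\cap X=\emptyset .
\end{equation}
In particular $\Omega_X$ preserves zero sums. For two legs, \eqref{Omega} reads
\begin{equation}\label{pair}
(\Omega_{ij}r)_b=\Omega_{ij}r_b+(\delta_{bi}-\delta_{bj})
(\Omega_{jc}r_i-\Omega_{ic}r_j).
\end{equation}

\emph{(a)} We compare the $b$ components of $\Omega_X\Omega_Zr$ and
$\Omega_Z\Omega_Xr$. For $b\notin X\cup Z$ both are $\Omega_X\Omega_Zr_b$. If
$X$ and $Z$ are disjoint and $b\in X$, both are
$\Omega_Z(\Omega_{X\cup c}r_b-\Omega_{bc}r_X)$, and $b\in Z$ is symmetric. If
$X\subset Z$ and $b\in Z\setminus X$, both are
$\Omega_X(\Omega_{Z\cup c}r_b-\Omega_{bc}r_Z)$. Finally let $b\in X\subset Z$.
Using
$(\Omega_Zr)_X=\Omega_{Z\cup c}r_X-(\Omega_{X\cup c}-\Omega_X)r_Z$, both are
\[
\Omega_{X\cup c}\Omega_{Z\cup c}r_b-\Omega_{bc}\Omega_{Z\cup c}r_X
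-\Omega_{bc}\Omega_Xr_Z .
\]

\emph{(b)} Let $p_X$ and $p_{X\cup c}$ be the annihilating polynomials at level
$c$. By \eqref{sum}, the vector $r'=p_X(\Omega_X)r$ has $r'_b=0$ for
$b\notin X$, and $r'_X=0$. On such vectors $\Omega_X$ acts componentwise as
$\Omega_{X\cup c}$. So $p_{X\cup c}\,p_X$ annihilates $\Omega_X$ at level $c-1$.
This is the stated product.

\emph{(c)} Gauge vectors have zero sum by (c) at level $c$. For
$r_b=\Omega_{bc}v$, equation \eqref{Omega} and part (a) give
$(\Omega_Xr)_b=\Omega_{bc}\Omega_Xv$ for all $b$. So $\Omega_X$ preserves gauge
vectors and descends to $V_{c-1}$.

Next fix $a<c$ and $b\ne a$. By \eqref{pair} and (c) at level $c$,
\[
\sum_{j<c,\ j\ne a}(\Omega_{aj}r)_b
=-\Omega_{ac}r_b+(\Omega_{ac}r_b-\Omega_{bc}r_a)=-\Omega_{bc}r_a .
\]
The component $b=a$ has the same form, because the total sum vanishes. The
result is a gauge vector, so $\sum_{j\ne a}\Omega_{aj}=0$ on $V_{c-1}$.

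Summing this relation over $a\in X$ gives
$2\Omega_X=-\sum_{a\in X,\,j\notin X}\Omega_{aj}$. The right side is unchanged
when $X$ is replaced by its complement. \qed

\begin{thebibliography}{99}
\bibitem{BCJ} Z.~Bern, J.~J.~M.~Carrasco and H.~Johansson, ``New relations for
gauge-theory amplitudes,'' arXiv:0805.3993.
\bibitem{MSS} C.~R.~Mafra, O.~Schlotterer and S.~Stieberger, ``Explicit BCJ
numerators from pure spinors,'' arXiv:1104.5224.
\bibitem{DuTeng} Y.-J.~Du and F.~Teng, ``BCJ numerators from reduced Pfaffian,''
arXiv:1703.05717.
\bibitem{EdisonTeng} A.~Edison and F.~Teng, ``Efficient calculation of crossing
symmetric BCJ tree numerators,'' arXiv:2005.03638.
\bibitem{Mansfield} G.~Mansfield, ``Yang-Mills Lagrangians manifesting
color-kinematics duality,'' arXiv:2612.22944.
\bibitem{CheungMangan} C.~Cheung and J.~Mangan, ``Covariant color-kinematics
duality,'' arXiv:2108.02276.
\bibitem{Hopf1} A.~Brandhuber, G.~Chen, H.~Johansson, G.~Travaglini and C.~Wen,
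``Kinematic Hopf algebra for BCJ numerators in heavy-mass effective field theory
and Yang-Mills theory,'' arXiv:2111.15649.
\bibitem{Hopf2} A.~Brandhuber et al., ``Amplitudes, Hopf algebras and the
colour-kinematics duality,'' arXiv:2208.05886.
\bibitem{Gomez} H.~Gomez, ``A novel on-shell recursive relation,''
arXiv:2507.23510.
\bibitem{BC} J.~Broedel and J.~J.~M.~Carrasco, ``Virtuous trees at five and six
points for Yang-Mills and gravity,'' arXiv:1107.4802.
\bibitem{FDF} C.-H.~Fu, Y.-J.~Du and B.~Feng, ``Note on symmetric BCJ
numerator,'' arXiv:1403.6262.
\bibitem{KLT} H.~Kawai, D.~C.~Lewellen and S.-H.~H.~Tye, ``A relation between
tree amplitudes of closed and open strings,'' Nucl.\ Phys.\ B {\bf 269} (1986) 1.
\bibitem{Naculich} S.~G.~Naculich, ``Scattering equations and virtuous kinematic
numerators and dual-trace functions,'' arXiv:1404.7141.
\bibitem{BI} R.~H.~Boels and R.~S.~Isermann, ``On powercounting in perturbative
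quantum gravity theories through color-kinematic duality,'' arXiv:1212.3473.
\bibitem{Terasoma} T.~Terasoma, ``Selberg integrals and multiple zeta values,''
Compositio Math.\ {\bf 133} (2002) 1.
\bibitem{Mizera} S.~Mizera, ``Aspects of scattering amplitudes and moduli space
localization,'' arXiv:1906.02099.
\bibitem{Kaderli} A.~Kaderli, ``A note on the Drinfeld associator for genus-zero
superstring amplitudes in twisted de Rham theory,'' arXiv:1912.09406.
\bibitem{Oshima} T.~Oshima, ``Middle convolutions of KZ-type equations and
single-elimination tournaments,'' arXiv:2504.09003.
\bibitem{MadEvent} F.~Maltoni and T.~Stelzer, ``MadEvent: automatic event
generation with MadGraph,'' hep-ph/0208156.
\bibitem{DDM} V.~Del Duca, L.~J.~Dixon and F.~Maltoni, ``New color
decompositions for gauge amplitudes at tree and loop level,'' hep-ph/9910563.
\bibitem{CHY} F.~Cachazo, S.~He and E.~Y.~Yuan, ``Scattering of massless
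particles: scalars, gluons and gravitons,'' arXiv:1309.0885.
\bibitem{DG} L.~Dolan and P.~Goddard, ``Proof of the formula of Cachazo, He and
Yuan for Yang-Mills tree amplitudes in arbitrary dimension,'' arXiv:1311.5200.
\bibitem{BDN} Z.~Bern, S.~Davies and J.~Nohle, ``Double-copy constructions and
unitarity cuts,'' arXiv:1510.03448.
\end{thebibliography}
\end{document}
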